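\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\def\b{\mathbb}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Av}{Av}
\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Bessel convolutions on matrix cones:\\
Automorphisms and rigidity of the convolution algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Voit classified the automorphisms of the Bessel hypergroups on real and
complex matrix cones for large indices, and stated a conjecture for the
quaternions. We determine all homomorphisms between matrix Bessel hypergroups
over $\b R,\b C,\b H$, for every index at which these hypergroups exist. The
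conjecture is true in all ranks except two, where it is false. We then show
that the classification is a property of the convolution algebras alone: every
algebra isomorphism between their $L^1$-algebras, or between their measure
algebras, is induced by a linear isomorphism of the cones. No continuity,
positivity or isometry is assumed. We also describe the endomorphisms of the
$L^1$-algebras.
\end{abstract}

\section{Introduction}

Let $\b F=\b R,\b C$ or $\b H$, with real dimension $d$. R\"osler \cite{R}
constructed commutative hypergroups $X_{q,\mu}$ on the cone $\Pi_q$ of
positive semidefinite $q\times q$-matrices over $\b F$, whose characters are
matrix Bessel functions of index $\mu$. Her construction covers
$\mu\ge d(q-\frac12)$, and also $\mu=pd/2$ for integers $p\ge q$. In the latter
case $M_b(X_{q,\mu})$ is the algebra of bounded measures on the matrix space
$M_{p,q}(\b F)$ which are invariant under the unitary group $U_p$. This paper
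is about the symmetries of these hypergroups and of their algebras.

We first recall the situation in one dimension. The automorphisms of the
Bessel--Kingman hypergroups $X_{1,\mu}$ are the dilations; this is due to
Zeuner, see \cite[Section 4]{V}. Automorphisms of convolution algebras are
harder to determine. For $L^1(\b R)$ this is the theorem of Beurling and Helson
\cite{BeH}. Gatesoupe \cite{Ga} identified the algebra of radial Fourier
transforms locally with a weighted Fourier algebra on the line, and Leblanc
\cite{Le} studied endomorphisms of weighted algebras. The case $q=1$ of our
results belongs to this circle of ideas, and we claim no novelty for it. For
general hypergroups, \emph{isometric} isomorphisms of measure algebras were
studied by Bloom and Walter \cite{BW}.

In higher rank, Voit \cite{V} observed that the maps
$T_a(r)=\sqrt{ar^2a^*}$, $a\in GL(q,\b F)$, are automorphisms of $X_{q,\mu}$.
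For $\mu>d(q-\frac12)$ he proved that there are no others if $\b F=\b R$, and
that only the transposition $\tau$ has to be adjoined if $\b F=\b C$
\cite[Theorems 4.8, 4.9]{V}. For $\b F=\b H$ he stated a conjecture. We prove
the following for all three fields and all indices for which the hypergroups
exist.

\begin{enumerate}
\item[(1)] We classify the homomorphisms between any two of these hypergroups
(Theorem \ref{hom}). In particular, Voit's conjecture holds if and only if
$q\ne2$ (Theorem \ref{aut}).
\item[(2)] Our main result is that \emph{every algebra isomorphism between the
$L^1$-algebras, or between the measure algebras, of two matrix Bessel
hypergroups is induced by a hypergroup isomorphism} (Theorem \ref{iso}). It is
therefore automatically positive and isometric. The abstract algebra
determines $q$, $\mu$ and, if $q\ge2$, the field.
\item[(3)] Every nonzero algebra homomorphism
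$L^1(X_{q,\mu})\to M_b(X_{q',\mu})$ over a fixed field is given by a character,
is induced by a hypergroup homomorphism, or belongs to an explicit degenerate
family (Theorem \ref{end}). All the degenerate maps do occur if
$\mu>d(q-\frac12)$, and for every index if $q\ge6$.
\end{enumerate}

For $2\le q\le5$ there remains a bounded interval of indices where we do not
decide which of the degenerate maps in (3) occur. This does not affect (1) and
(2).

The proof of (1) is short. As in \cite{V}, it uses the dual map and the Taylor
expansion of the characters. For (2) and (3) we restrict Fourier transforms to
rays in the cone. On almost every ray they belong locally to the same weighted
Fourier algebra as in rank one. An averaged Beurling--Helson argument
determines the dual map on these rays, and the behaviour at infinity then
forces it to be linear.

Section 2 contains the basic facts on the convolutions, and Section 3 treats
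hypergroup homomorphisms. In Section 4 we study Fourier transforms along rays.
Section 5 contains the one-dimensional lemma, and the results on algebras are
proved in Section 6.

\section{Bessel convolutions on matrix cones}

We refer to \cite{FK} for symmetric cones and to \cite{BH} for hypergroups.
``Almost every'' refers to Lebesgue measure unless another measure is named.

\subsection{Bessel functions}

Let $H_q$ be the space of Hermitian $q\times q$-matrices over $\b F$, with
scalar product $(x|y)=\Re\tr(x^*y)$, dimension $n$ and determinant $\Delta$.
Let $\Omega_q$ be the interior of $\Pi_q$, and let $e_1,\dots,e_q$ be the
diagonal matrix units. For $\mu>d(q-1)/2$ put
\[
\mathcal J_\mu(x)=\sum_{\kappa}
\frac{(-1)^{|\kappa|}}{(\mu)_\kappa|\kappa|!}Z_\kappa(x),\qquad
(\mu)_\kappa=\prod_{i=1}^q\bigl(\mu-\tfrac d2(i-1)\bigr)_{\kappa_i},
\]
where $\kappa$ runs through the partitions of length at most $q$. The zonal
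polynomials $Z_\kappa$ are nonnegative on $\Pi_q$, depend only on $d$ and the
nonzero eigenvalues, and satisfy $\sum_{|\kappa|=l}Z_\kappa(x)=(\tr x)^l$.

The characters in \cite{R,V} are $r\mapsto\mathcal J_\mu(\frac14rs^2r)$.
\emph{From now on we use the coordinates $x=r^2$, $y=s^2$.} Thus
$T_a(x)=axa^*$, and the characters are given by
\[
K(x,y):=\mathcal J_\mu\bigl(\tfrac14\sqrt x\,y\sqrt x\bigr).
\]
Put $j(t):={}_0F_1(\mu;-t^2/4)$. For positive semidefinite $x,y$ and possibly
rectangular $a$,
\begin{gather}
K(x,y)=K(y,x),\qquad K(axa^*,y)=K(x,a^*ya),\label{cov}\\
K(x,y)=1-\frac{(x|y)}{4\mu}+O\bigl((x|y)^2\bigr)
\quad\text{as }(x|y)\to0,\label{taylor}\\
K(x,y)=j\bigl(\sqrt{(x|y)}\bigr)\quad\text{if $x$ has rank one.}\label{rk1}
\end{gather}
Since $(\mu)_\kappa\ge c^{|\kappa|}|\kappa|!$ for some $c>0$, the absolute
values of the terms of $K(x,y)$ have sum at most $\exp(C\sqrt{(x|y)})$. This
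justifies termwise integration below.

Let $d\omega=\Delta(x)^{\mu-n/q}dx$ on $\Omega_q$. For $a\in\Omega_q$ let $W_a$
be the probability measure proportional to $e^{-(a^{-1}|x)/4}d\omega(x)$. Then
\begin{gather}
\int K(x,y)\,dW_a(x)=e^{-(a|y)}\qquad(y\in\pm\Pi_q),\label{lap}\\
\int K(x,y)K(x',y)\,dW_a(y)=e^{-(a|x+x')}K(x,-4ax'a)
\qquad(x,x'\in\Pi_q).\label{weber}
\end{gather}
The first formula is \cite[Proposition XV.2.1]{FK}. The second is Weber's
integral, cf.\ \cite{H}. For $\mu=pd/2$, $p\ge q$, it follows by Gaussian
integration from $K(\xi^*\xi,\eta^*\eta)=\int_{U_p}e^{i(u\xi|\eta)}du$, where
$\xi,\eta\in M_{p,q}$. It extends to all $\mu$, because the bihomogeneous
components in $(x,x')$ of both sides are rational in $\mu$.

\subsection{Admissible indices}

\begin{definition}
An index $\mu>d(q-1)/2$ is \emph{admissible} if $\Pi_q$ carries a commutative
hypergroup structure for which all $K(\cdot,y)$, $y\in\Pi_q$, are characters.
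This hypergroup is denoted by $X_{q,\mu}$.
\end{definition}

All indices below are assumed to be admissible. Then $|K|\le1$ on
$\Pi_q\times\Pi_q$. The Fourier transform $\hat m(y)=\int K(x,y)\,dm(x)$ of a
bounded measure satisfies
\begin{equation}\label{pair}
\int\hat m\,dW_a=\int e^{-(a|x)}dm(x)\qquad(a\in\Omega_q).
\end{equation}
It is therefore injective. Hence the convolution is unique, $0$ is the neutral
element, and $W_a*W_b=W_{a+b}$. The involution is trivial, since $K$ is real.
We use no explicit product formula, so we derive the remaining basic facts
directly. In R\"osler's range, the Haar measure and the dual are given in
\cite{R}.

\begin{lemma}\label{basic}
\begin{enumerate}
\item[\rm(1)] The measure $\delta_x*\delta_{x'}$ has mean $x+x'$. With respect
to it, $(a|\cdot)$ has variance $\frac2\mu(x|ax'a)$ for $a\in H_q$.
\item[\rm(2)] $\omega$ is a Haar measure.
\item[\rm(3)] $2\mu\ge d(q-1)+1$.
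\item[\rm(4)] The nonzero multiplicative linear functionals on
$L^1(X_{q,\mu})$ are the maps $f\mapsto\hat f(y)$, $y\in\Pi_q$. In particular,
every character is of the form $K(\cdot,y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{pair} and \eqref{weber},
\begin{equation}\label{mgf}
\int e^{-(a|z-x-x')}d(\delta_x*\delta_{x'})(z)=K(x,-4ax'a).
\end{equation}
As the measure has compact support, this extends to all $a\in H_q$. Expansion
at $a=0$ gives (1). Next, $K(x,-4ax'a)=K(x',-4axa)$. So \eqref{mgf} and
\eqref{lap} show that $\delta_x*\omega$ and $\omega$ have the same Laplace
transform on $\Omega_q$. This is (2).

For $x=I$ and $x'=e_1$, the right side of \eqref{mgf} is ${}_0F_1(\mu;|w|^2)$.
Here $w$ is the first column of $a$, which ranges over $\b R^N$ with
$N=d(q-1)+1$. Hence there is a bounded random vector $V$ in $\b R^N$ with
$\b E e^{w\cdot V}={}_0F_1(\mu;|w|^2)$. Differentiation gives
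\[
\b E|V|^2=\frac{2N}{\mu},\qquad \b E|V|^4=\frac{4N(N+2)}{\mu(\mu+1)}.
\]
The inequality $\b E|V|^4\ge(\b E|V|^2)^2$ is (3).

Let $\varphi$ be a functional as in (4); it has norm at most $1$. The $W_a$
span a dense subspace of $L^1$, by uniqueness of Laplace transforms. So
$a\mapsto\varphi(W_a)$ is continuous, multiplicative and not identically zero.
It has no zero, since for $a,b\in\Omega_q$ we have $la-b\in\Omega_q$ for large
$l$. Thus $\varphi(W_a)=e^{-\ell(a)}$ with a real-linear map $\ell:H_q\to\b C$.
The map $\zeta\mapsto W_{\zeta a}\in L^1$ extends holomorphically to
$\Re\zeta>0$, with norm $(|\zeta|/\Re\zeta)^{q\mu}$. Hence $e^{-\zeta\ell(a)}$
is bounded on each ray in this half plane, which forces $\ell(a)\ge0$. So
$\ell=(\cdot|y)$ with $y\in\Pi_q$, and (4) follows from \eqref{lap}.
\end{proof}

\begin{lemma}\label{limit}
If $\|m_l\|\le C$ and $\hat m_l\to F$ pointwise, then $F=\hat m$ almost
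everywhere for some measure $m$ with $\|m\|\le C$.
\end{lemma}

\begin{proof}
Let $m$ be a vague limit of a subsequence. By \eqref{pair},
$\int(F-\hat m)\,dW_a=0$ for all $a\in\Omega_q$.
\end{proof}

\section{Hypergroup homomorphisms and automorphisms}

Let $X=X_{q,\mu}$ and $X'=X_{q',\mu'}$ be hypergroups over $\b F$ and $\b F'$.
Primes refer to $X'$. A homomorphism is a continuous map $\theta:X\to X'$ with
$\theta(\delta_x*\delta_{z})=\delta_{\theta x}*\delta_{\theta z}$ for all $x,z$.

\begin{definition}
A linear map $L:H_q(\b F)\to H_{q'}(\b F')$ is \emph{standard} if
\[
L(x)=b\,\iota(axa^*)\,b^*,
\]
where $a\in M_{l,q}(\b F)$ and $b\in M_{q',l}(\b F')$ have rank $l\ge1$, and
$\iota:H_l(\b F)\to H_l(\b F')$ is an isomorphism of Jordan algebras. Thus
$l=1$ or $\b F=\b F'$.
\end{definition}

Every linear isomorphism of the cones is standard, because one which preserves
the unit is a Jordan isomorphism \cite[Section III.5]{FK}. If $L$ is standard
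and $\mu=\mu'$, then \eqref{cov} gives
\begin{equation}\label{adj}
K'(Lx,y)=K(x,L^*y).
\end{equation}

\begin{lemma}\label{dual}
A continuous map $\theta:X\to X'$ is a homomorphism if and only if there is a
map $\Phi:X'\to X$ with $K'(\theta x,y)=K(x,\Phi y)$ for all $x,y$. In this
case $\Phi$ is a homomorphism too.
\end{lemma}

\begin{proof}
A homomorphism fixes $0$ by Lemma \ref{basic}(1). So $K'(\theta(\cdot),y)$ is a
character, and Lemma \ref{basic}(4) gives $\Phi$. Conversely, the identity
shows that $\theta(\delta_x*\delta_z)$ and
$\delta_{\theta x}*\delta_{\theta z}$ have the same Fourier transform. Finally,
$\Phi$ is continuous because $e^{-(a|\Phi y)}=\int K'(\theta x,y)\,dW_a(x)$,
and the identity is symmetric in $\theta$ and $\Phi$.
\end{proof}

\begin{theorem}\label{hom}
Nonzero homomorphisms $X\to X'$ exist only for $\mu=\mu'$. In this case they
are precisely the standard maps.
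\end{theorem}

\begin{proof}
For $\mu=\mu'$, standard maps are homomorphisms by \eqref{adj}. Conversely, let
$\theta\ne0$ and $\Phi$ be as in Lemma \ref{dual}. By \eqref{taylor},
\[
\lim_{t\downarrow0}t^{-1}(x|\Phi(ty))=\frac{\mu}{\mu'}(\theta x|y).
\]
So $\theta$ extends to a linear map. By symmetry so does $\Phi$, and
$\Phi=(\mu/\mu')\theta^*$.

Let $p,p'$ be the support projections of $\theta^*I$ and $\theta I$. As $\theta$
and $\theta^*$ are positive, $\theta(x)=p'\theta(pxp)p'$. By Lemma
\ref{basic}(1) and \eqref{cov}, the faces $p\Pi_qp$ and $p'\Pi_{q'}p'$ are
subhypergroups which are Bessel hypergroups of indices $\mu$ and $\mu'$.
Passing to them, we may assume that $b:=\theta^*I$ and $\theta I$ are
invertible.

Computing the variance of $\tr\theta(\cdot)=(b|\cdot)$ under
$\delta_x*\delta_z$ in two ways gives
\[
\frac1{\mu'}(\theta x|\theta z)=\frac1\mu(x|bzb).
\]
Thus $\theta^*\theta=(\mu'/\mu)T_b$, and $\theta$ is injective. The same
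argument shows that $\Phi$ is injective, so $\theta$ is bijective. Its inverse
$(\theta^*\theta)^{-1}\theta^*$ is positive. Hence $\theta$ is an isomorphism
of cones, and so it is standard. Taking $x$ of rank one, we obtain
${}_0F_1(\mu';-t)={}_0F_1(\mu;-\mu t/\mu')$. The coefficients of $t^2$ give
$\mu=\mu'$.
\end{proof}

\begin{theorem}\label{aut}
For every admissible $\mu$, $Aut(X_{q,\mu})$ is the group of linear
automorphisms of $\Pi_q$. It equals
\[
\{T_a,\ \tau\circ T_a:\ a\in GL(q,\b F)\}
\]
if $\b F=\b C$, $q\ge2$, or if $\b F=\b H$, $q=2$. In these cases $\tau$ is not
of the form $T_a$. In all other cases it equals $\{T_a:a\in GL(q,\b F)\}$.
\end{theorem}

\begin{proof}
The first statement follows from Theorem \ref{hom}. The rest is the classical
description of Jordan automorphisms \cite{Ba,Ja}: they are the maps $T_u$,
$u\in U_q$, for $\b F=\b R$ and for $\b F=\b H$, $q\ne2$; for $\b F=\b C$,
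$q\ge2$, there is one further coset, that of $\tau$. For $H_2(\b H)$ they form
the group $O(5)$ of the traceless matrices. The maps $T_u$ form a connected
subgroup of dimension $10$, that is, $SO(5)$. The transposition changes the
sign of three coordinates, so it represents the other coset. It is not of the
form $T_a$, because $\det\tau=-1$ and $GL(2,\b H)$ is connected.
\end{proof}

\begin{remark}
The group conjectured at the end of \cite[Section 4]{V} is generated by the
$T_a$ and by a finite group of automorphisms of $\b H$ acting entrywise. Each
of the latter has the form $t\mapsto wt\bar w$ with $|w|=1$, and so acts as
$T_{wI}$. The conjectured group is therefore $\{T_a:a\in GL(q,\b H)\}$. Hence
the conjecture is true for $q\ne2$ and false for $q=2$.
\end{remark}

\section{Fourier transforms along rays}

Fix $X=X_{q,\mu}$ and put
\[
k_1=\mu-\tfrac12-\tfrac d2(q-1),\qquad k_2=\tfrac d2,\qquad
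\sigma=\mu-\tfrac12=k_1+(q-1)k_2.
\]
By Lemma \ref{basic}(3), $k_1\ge0$. For some $\gamma>0$ we have the classical
expansion
\begin{equation}\label{asy}
j(t)=\gamma t^{-\sigma}\cos(t-\pi\sigma/2)+O(t^{-\sigma-1})
\qquad(t\to\infty).
\end{equation}
For functions on $\b R$ write
\[
\mathcal Fg(v)=\int g(t)e^{-ivt}dt,\qquad
\|g\|_s=\int|\mathcal Fg(v)|(1+|v|)^s\,dv\quad(s\ge0).
\]
These norms satisfy $\|gh\|_s\le\|g\|_s\|h\|_s$. We study the functions
\[
F_{m,y}(t):=\hat m(t^2y)\qquad(m\in M_b(X),\ y\in\Omega_q,\ t>0).
\]

\subsection{A system of differential equations}

Let $\lambda(x,y)=(\lambda_1\ge\dots\ge\lambda_q\ge0)$ be the square roots of
the eigenvalues of $\sqrt x\,y\sqrt x$. Put
$\Psi(\lambda)=\mathcal J_\mu(\frac14\operatorname{diag}(\lambda)^2)$, so that
$K(x,t^2y)=\Psi(t\lambda(x,y))$.

Let $\mathcal E$ be the Dunkl kernel of type $B_q$ with multiplicities $k_1$ on
the short roots and $k_2$ on the long roots. By \cite[Section 4]{R},
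$\Psi(\lambda)$ is the Weyl group average of $\mathcal E$ at
$(\lambda,i(1,\dots,1))$. That is,
\[
\Psi(t\lambda)=2^{-q}\sum_{\epsilon\in\{\pm1\}^q}E_\epsilon(t),\qquad
E_\epsilon(t):=\mathcal E(t\lambda,i\epsilon),\quad E_\epsilon(0)=1.
\]
The eigenvalue equation of the Dunkl operator in direction $\lambda$ reads
\[
E_\epsilon'=i(\lambda\cdot\epsilon)E_\epsilon
-\frac1t\sum_{\alpha>0}k_\alpha(E_\epsilon-E_{s_\alpha\epsilon}).
\]
Of the two reflections belonging to a pair of coordinates, one fixes $\epsilon$
and the other changes both signs. Hence the vector
$E^\lambda=(E_\epsilon)_\epsilon$ solves
\begin{equation}\label{ode}
E'=i\Lambda E-\frac1tME,\qquad
\Lambda=\operatorname{diag}(\lambda\cdot\epsilon),\qquad
M=\sum_{|S|\in\{1,2\}}k_{|S|}(1-P_S).
\end{equation}
Here $S\subset\{1,\dots,q\}$, and $P_S$ is the permutation matrix which changes
the signs in $S$.

Such systems were introduced by de Jeu \cite{dJ}. For regular spectral
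parameters they were used to obtain asymptotics \cite{RdJ} and uniform bounds
\cite{La}. Our parameter $(1,\dots,1)$ is singular, and we give a direct
estimate. Put $g_{\{i\}}=\lambda_i$ and $g_{\{i,l\}}=|\lambda_i-\lambda_l|$.
The constants in this subsection do not depend on $\lambda$.

\begin{lemma}\label{energy}
Let $E\ne0$ be any solution of \eqref{ode} on $]0,\infty[$, and let
$\xi=E/|E|$.
\begin{enumerate}
\item[\rm(1)] Let $P$ be a $0$--$1$ matrix with at most one $1$ in each row and
column. Suppose that $P$ has \emph{gap} $g>0$, meaning that
$|\lambda\cdot\epsilon-\lambda\cdot\epsilon'|\ge g$ whenever
$P_{\epsilon\epsilon'}=1$. Then
\[
\Bigl|\int_s^t\langle P\xi,\xi\rangle\frac{du}u\Bigr|\le C
\qquad(1/g\le s\le t).
\]
\item[\rm(2)] For $0<s\le t$,
\[
|E(t)|\le C|E(s)|\prod_S\Bigl(\frac{1+sg_S}{1+tg_S}\Bigr)^{k_{|S|}}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Entrywise division gives a matrix $Y$ with $P=i(Y\Lambda-\Lambda Y)$ and
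$\|Y\|\le1/g$. Since $\xi'(u)=i\Lambda\xi(u)+O(1/u)$,
\[
\langle P\xi,\xi\rangle=\langle Y\xi,\xi\rangle'+O(1/(gu)).
\]
Integration by parts bounds the integral in (1) by $C/(gs)$.

For (2) we use
\begin{equation}\label{log}
(\log|E|)'=-t^{-1}\langle M\xi,\xi\rangle.
\end{equation}
Each function $1-\langle P_S\xi,\xi\rangle$ is nonnegative. If $g_S>0$, then
$P_S$ has gap $g_S$, and we apply (1) to the part of $[s,t]$ where $ug_S\ge1$.
In all cases
\[
\int_s^t(1-\langle P_S\xi,\xi\rangle)\frac{du}u
\ge\log\frac{\max(1,tg_S)}{\max(1,sg_S)}-C.
\]
Now sum over $S$.
\end{proof}

We call the case $q=2$, $k_1=0$ \emph{exceptional}. There \eqref{ode} splits
into two rank one systems with multiplicity $k_2=\sigma$ and parameters
$\lambda_1\pm\lambda_2$. By \eqref{log}, solutions are determined by their
limits at $0$. Hence in the exceptional case
\begin{equation}\label{exc}
\Psi(\lambda)=\tfrac12\bigl(j(\lambda_1+\lambda_2)+j(\lambda_1-\lambda_2)\bigr).
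\end{equation}

\begin{lemma}\label{fourier}
Let $Z'=(i\Lambda+M_0+t^{-1}M_1)Z$, where $\Lambda$ is any real diagonal matrix
and $\|M_0\|,\|M_1\|\le C_0$. For $\chi\in C_c^\infty(]0,\infty[)$,
\[
\|\chi Z\|_\sigma\le C(1+\|\Lambda\|)^\sigma\sup_{\operatorname{supp}\chi}|Z|,
\]
where $C$ depends only on $\chi,\sigma,C_0$ and the size of the system.
\end{lemma}

\begin{proof}
The Cauchy--Schwarz inequality and Plancherel's theorem give
\[
\|g\|_0\le C\bigl(\|g\|_{L^2}+\|g'-i\alpha g\|_{L^2}\bigr)
\qquad(\alpha\in\b R).
\]
Applied to each component, this yields $\|\chi Z\|_0\le C\sup|Z|$. The
derivative $(\chi Z)^{(N)}$ is a finite sum of terms $A\tilde\chi Z$. Here $A$
is a product of at most $N$ of the matrices $\Lambda,M_0,M_1$, and
$\tilde\chi$ is a fixed test function supported in $\operatorname{supp}\chi$.
So $\|\chi Z\|_N\le C(1+\|\Lambda\|)^N\sup|Z|$ for integers $N\ge0$. H\"older's
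inequality gives the claim.
\end{proof}

The two lemmas imply
\begin{equation}\label{B}
\|\chi(t)\Psi(t\lambda)\|_\sigma\le CB(\lambda),\qquad
B(\lambda):=(1+\lambda_1)^\sigma\prod_S(1+g_S)^{-k_{|S|}}.
\end{equation}
Put $D(0)=1$ and
$D(\lambda)=\prod_{i\ge2}(1-\lambda_i/\lambda_1)^{-d/2}\in[1,\infty]$ for
$\lambda\ne0$. For all $R>0$,
\begin{equation}\label{BD}
B(R\lambda)\le D(\lambda)\prod_{S\not\ni1}(1+Rg_S)^{-k_{|S|}}\le D(\lambda).
\end{equation}

\begin{lemma}\label{int}
For compact $Q\subset\Omega_q$,
$\ \sup_{x\in\Pi_q}\int_QD(\lambda(x,y))\,dy<\infty$.
\end{lemma}

\begin{proof}
We may assume that $q\ge2$ and that $x$ has largest eigenvalue $1$, with unit
eigenvector $v_0$. Put
\[
z=y^{-1},\qquad s=\lambda_1^{-2},\qquad w=z-sx.
\]
Then $w$ lies in a bounded part of $\partial\Pi_q$, while $z$ and $s$ lie in
compact subsets of $\Omega_q$ and $]0,\infty[$. These sets depend only on $Q$.

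The matrices of rank at most $q-2$ have codimension greater than one. So, for
almost every $y$, $w$ lies in the hypersurface of positive semidefinite
matrices of rank $q-1$. Its unit normal at $w$ is $vv^*$, where $v$ is a unit
vector in $\ker w$. With surface measure $dS$ we have
$dz=(v^*xv)\,ds\,dS(w)$.

Let $\Delta_0(w)$ be the product of the nonzero eigenvalues of $w$.
Differentiating $\Delta(z-ux)=\Delta(z)\prod_i(1-u\lambda_i^2)$ at $u=s$ gives
\[
\Delta_0(w)\,v^*xv=\Delta(z)\lambda_1^2\prod_{i\ge2}(1-\lambda_i^2/\lambda_1^2).
\]
Consequently
\[
\int_QD\,dy\le C\int_{\|w\|\le C}\Delta_0(w)^{-d/2}(v^*xv)^{1-d/2}\,dS(w).
\]
As $|v_0^*v|^2\le v^*xv\le1$, the last factor is at most $1+|v_0^*v|^{2-d}$.
This is integrable over the unit sphere of $\b F^q$. Since $dS$ is
$U_q$-invariant, it remains to show that $\Delta_0^{-d/2}$ is $dS$-integrable
on bounded sets. The substitution $z=w+sI$ reduces this to the local
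integrability on $H_q$ of $\prod_{i<q}(z_i-z_q)^{-d/2}$, where
$z_1\ge\dots\ge z_q$ are the eigenvalues. This holds because the eigenvalue
density in Weyl's integration formula is a multiple of
$\prod_{i<l}(z_i-z_l)^d$.
\end{proof}

By \eqref{B}, \eqref{BD} and Lemma \ref{int}, for every
$\chi\in C_c^\infty(]0,\infty[)$,
\begin{equation}\label{ray}
\int_Q\|\chi F_{m,y}\|_\sigma\,dy\le C_{\chi,Q}\|m\|\qquad(m\in M_b(X)).
\end{equation}

\subsection{The behaviour at infinity}

We next prove an analogue of Wiener's theorem on the atoms of a measure. Fix
$\chi\in C_c^\infty(]0,\infty[)$ with $\int\chi(t)t^{-\sigma}dt=2/\gamma$. For
real $\alpha\ne0$ put
\begin{equation}\label{br}
[F]_\alpha:=\lim_{R\to\infty}(R|\alpha|)^\sigma
e^{i\operatorname{sgn}(\alpha)\pi\sigma/2}\int\chi(t)F(Rt)e^{-iR\alpha t}dt,
\end{equation}
if the limit exists. These limits vanish if $F$ is eventually constant. If
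$F(t)=j(at+b)$ for large $t$, with $a>0$, then \eqref{asy} gives
\begin{equation}\label{brj}
[F]_{\pm a}=e^{\pm ib},\qquad [F]_\alpha=0\quad(\alpha\ne\pm a).
\end{equation}

To each $x\in\Pi_q$ we attach at most two functions on $\Omega_q$, its
\emph{phases}. If $x$ has rank one, its only phase is $y\mapsto(x|y)$. In the
exceptional case, a matrix $x$ of rank two has the two phases
\[
y\mapsto(\lambda_1\pm\lambda_2)^2=(x|y)\pm2\sqrt{\Delta(x)\Delta(y)}.
\]
No other matrix has a phase. All these functions are real analytic, nonzero and
mutually distinct. So each is positive almost everywhere, and any two agree
only on a null set.

\begin{proposition}\label{atoms}
Let $m\in M_b(X)$, and let $(\ell_i)$ be the countable family of all phases of
all atoms of $m$. For almost every $y$ the following holds. The numbers
$\ell_i(y)$ are positive and distinct. The limit $[F_{m,y}]_\alpha$ exists for
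all $\alpha\ne0$ and is even in $\alpha$. It is nonzero if and only if
$\alpha^2$ is one of the $\ell_i(y)$.
\end{proposition}

\begin{proof}
Fix $x$. We claim that for almost every $y$ and all $\alpha\ne0$, the number
$[F_{\delta_x,y}]_\alpha$ is the proportion of the phases $\ell$ of $x$ with
$\ell(y)=\alpha^2$, and is $0$ if $x$ has no phase. For $x=0$, for rank one and
in the exceptional case, this follows from \eqref{rk1}, \eqref{exc} and
\eqref{brj}.

In general, choose $\chi_1\in C_c^\infty(]0,\infty[)$ with $\chi\chi_1=\chi$.
The expression under the limit in \eqref{br} is bounded by
$C\|\chi_1F(R\,\cdot)\|_\sigma$. For $F=F_{\delta_x,y}$ this is at most
$CB(R\lambda)$. In the remaining cases, $\lambda_2>0$ and $D(\lambda)<\infty$
for almost every $y$. If $k_1>0$, then $B(R\lambda)\to0$ by \eqref{BD}. If
$k_1=0$, then $q\ge3$, and $\lambda_2>\lambda_q$ for almost every $y$: either
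$x$ is singular, or $\sqrt x\,y\sqrt x$ has simple spectrum almost everywhere.
So again $B(R\lambda)\to0$, and the claim follows.

By Lemma \ref{int}, $D(\lambda(\cdot,y))$ is $|m|$-integrable for almost every
$y$. Fubini's theorem and dominated convergence now give, for almost every $y$
and all $\alpha\ne0$,
\[
[F_{m,y}]_\alpha=\int[F_{\delta_x,y}]_\alpha\,dm(x).
\]
Let $m_c$ be the nonatomic part of $m$. For almost every $y$, the pairs
$(x,x')$ having phases which agree at $y$ form an $|m_c|\otimes|m_c|$-null set,
again by Fubini's theorem. For such $y$ and \emph{every} $\alpha$, the set of
$x$ having a phase with value $\alpha^2$ at $y$ is therefore $|m_c|$-null. So
only the atoms contribute, and the proposition follows.
\end{proof}

\section{A lemma of Beurling--Helson type}

The estimate \eqref{ray} controls rays only on average, so we need a version of
the theorem of \cite{BeH} with an averaged hypothesis. Steps 2 and 3 below use
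two standard devices: counting additive quadruples by an $L^4$-norm, and the
majority argument from the linearity test of \cite{BLR}. We write
$\Av_Rf(r)=R^{-1}\int_R^{2R}f(r)\,dr$.

\begin{lemma}\label{bh}
Let $j$ and $\sigma\ge0$ be as above, and let $\sigma'\ge\sigma$. Let $J$ be an
open interval and $\psi:J\to\,]0,\infty[$ continuous and nonconstant. Suppose
that
\[
\liminf_{R\to\infty}\Av_R\|\chi\,j(r\psi)\|_{\sigma'}<\infty
\qquad\text{for all }\chi\in C_c^\infty(J).
\]
Then $\sigma=\sigma'$ and $\psi$ is affine.
\end{lemma}

\begin{proof}
For given $\chi$ put $N(r)=\|\chi j(r\psi)\|_{\sigma'}$, and let $R\to\infty$
along a sequence on which $\Av_RN$ is bounded. By \eqref{asy},
\begin{equation}\label{u}
u_r:=r^\sigma\chi j(r\psi)
=\gamma\chi\psi^{-\sigma}\cos(r\psi-\pi\sigma/2)+O(1/r)
\end{equation}
uniformly. Choose an even Schwartz function $\eta$ with
$1_{[-1,1]}\le\mathcal F\eta\le1_{[-2,2]}$, and put $\eta_s(t)=s\eta(st)$. Then
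\begin{equation}\label{high}
\|u_r-u_r*\eta_s\|_{L^\infty}\le\|u_r-u_r*\eta_s\|_0
\le s^{-\sigma'}r^\sigma N(r).
\end{equation}
In Steps 1--3 we take $\chi=1$ near a compact interval $J_0$ on which $\psi$ is
not constant.

\smallskip\noindent
\emph{Step 1: If $\sigma'>0$, then $\psi$ is Lipschitz on $J_0$.}
The derivative of $u_r*\eta_s$ is $O(s)$. So \eqref{high} with $s=AR$ gives
\[
\Av_R|u_r(t)-u_r(t')|\le C\bigl(A^{-\sigma'}+AR|t-t'|\bigr)\qquad(A>0).
\]
If $t,t'\in J_0$ and $|\psi(t)-\psi(t')|=1/R$, then by \eqref{u}
\[
|u_r(t)-u_r(t')|=\frac{2\gamma}{\psi(t)^{\sigma}}\,\sin\frac r{2R}\,
\Bigl|\sin\frac{r(\psi(t)+\psi(t'))-\pi\sigma}2\Bigr|+O(1/R).
\]
For large $R$, the average of this is bounded below by a positive constant.
Fixing a large $A$, we get $|t-t'|\ge c/R$ with $c>0$. By the intermediate value
theorem, $|t-t'|<c/R$ implies $|\psi(t)-\psi(t')|<1/R$. Subdividing and letting
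$R\to\infty$ proves the assertion.

\smallskip\noindent
\emph{Step 2: $\sigma=\sigma'$, and $\psi$ respects many additive quadruples.}
Let $\sigma'>0$. By Step 1 there are $\epsilon>0$ and a set $V\subset J_0$ of
positive measure on which $\psi'$ exists and $|\psi'|\ge2\epsilon$. For
$t\in V$, dominated convergence gives
\[
u_r*\eta_{\epsilon r}(t)
=\int u_r\Bigl(t-\frac s{\epsilon r}\Bigr)\eta(s)\,ds
=u_r(t)\,\mathcal F\eta(\psi'(t)/\epsilon)+o(1)=o(1).
\]
Put $v_r=u_r-u_r*\eta_{\epsilon r}$. If $\sigma'=0$, put instead $V=J_0$ and
$v_r=u_r$. In both cases the $v_r$, $r\ge1$, are uniformly bounded,
$v_r-u_r\to0$ pointwise on $V$, and $\|v_r\|_0\le Cr^{\sigma-\sigma'}N(r)$. If
$\sigma'>\sigma$, then $\Av_R|u_r(t)|\to0$ on $V$, contradicting \eqref{u}. So
$\sigma=\sigma'$.

Let $g_r=1_Ve^{-ir\psi}$. Then
\[
\Av_R\int v_rg_r\,dt\to\frac\gamma2e^{-i\pi\sigma/2}\int_V\psi^{-\sigma}dt\ne0.
\]
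The integral $\int v_rg_r\,dt$ is bounded both by $C$ and by
$CN(r)\|\mathcal Fg_r\|_{L^\infty}$, hence by their geometric mean. By the
Cauchy--Schwarz inequality, $\Av_R\|\mathcal Fg_r\|_{L^\infty}$ stays bounded
away from $0$. The $\mathcal Fg_r$ are uniformly Lipschitz, so
$\int|\mathcal Fg_r|^4\ge c\|\mathcal Fg_r\|_{L^\infty}^5$. Thus
$\Av_R\int|\mathcal Fg_r|^4$ also stays bounded away from $0$. Now
\[
\int|\mathcal Fg_r|^4=2\pi\iiint
g_r(t+h)\overline{g_r(t)}\,\overline{g_r(s+h)}g_r(s)\,dt\,ds\,dh.
\]
Averaging and letting $R\to\infty$, we see that the triples $(t,s,h)$ with
\[
t,\,t+h,\,s,\,s+h\in V,\qquad \psi(t+h)-\psi(t)=\psi(s+h)-\psi(s)
\]
form a set of positive measure.

\smallskip\noindent
\emph{Step 3: $\psi$ is affine on a subset of $V$ of positive measure.}
Fixing a suitable $s$, we obtain a function $\vartheta$ and a set
$Z\subset V\times\b R$ of positive measure on which
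$\psi(t+h)=\psi(t)+\vartheta(h)$. Choose a square with centre $(t_0,h_0)$ and
side $2\delta$ in which the complement of $Z$ has measure less than
$\delta^2/100$.

Let $|k|\le\delta/2$. Outside a set of measure $\delta^2/50$, the points
$(t,h)$ of the concentric square of side $\delta$ satisfy $(t+k,h)\in Z$ and
$(t,h+k)\in Z$. For these points
$\psi(t+k)-\psi(t)=\vartheta(h+k)-\vartheta(h)$. Fixing a suitable $h$, we find
a number $\ell(k)$ such that
\begin{equation}\label{maj}
t,\,t+k\in V\quad\text{and}\quad\psi(t+k)-\psi(t)=\ell(k)
\end{equation}
for all $t$ with $|t-t_0|\le\delta/2$ outside a set of measure $\delta/50$.

For $|k|,|k'|\le\delta/4$ there is a $t$ with $|t-t_0|\le\delta/4$ such that
\eqref{maj} holds for the three pairs $(t,k)$, $(t+k,k')$ and $(t,k+k')$. Hence
$\ell(k+k')=\ell(k)+\ell(k')$. As $\ell$ is bounded, $\ell(k)=ak$ for some $a$.
By Fubini's theorem, some $t$ satisfies \eqref{maj} for a set of $k$ of
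positive measure. So $\psi(t)=at+b$ on a subset of $V$ of positive measure. If
$\sigma>0$, then $a\ne0$, since $\psi'\ne0$ on $V$.

\smallskip\noindent
\emph{Step 4: $\psi(t)=at+b$ on $J$.}
The sets $J_\pm=\{t\in J:\psi(t)=\pm(at+b)\}$ are disjoint and closed in $J$.
Let now $\chi\in C_c^\infty(J)$ be arbitrary. By \eqref{u}, the functions
$w_R(t)=\Av_R\bigl(u_r(t)e^{-ir(at+b)}\bigr)$ converge boundedly to
\[
w=\tfrac\gamma2\chi\psi^{-\sigma}
\bigl(e^{-i\pi\sigma/2}1_{J_+}+e^{i\pi\sigma/2}1_{J_-}\bigr).
\]
For fixed $A$ and large $R$,
\[
\int_{-A}^A|\mathcal Fw_R|
\le\Av_R\int_{-A}^A|\mathcal Fu_r(v+ar)|\,dv\le C\Av_RN,
\]
with $C$ independent of $A$. For $\sigma>0$ we used here that
$|v+ar|\ge|a|r/2$. Hence $\mathcal Fw$ is integrable, and $w$ agrees almost
everywhere with a continuous function. As $\chi$ was arbitrary, the same holds
for the indicator function of $J_+\cup J_-$ on $J$. This closed set has
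positive measure, so it equals $J$. Since $J$ is connected, $J_+=J$.
\end{proof}

\section{Homomorphisms of the convolution algebras}

Let $X=X_{q,\mu}$ and $X'=X_{q',\mu'}$ be as in Section 3. Algebra
homomorphisms are only assumed to be complex linear and multiplicative.

\begin{theorem}\label{lin}
Let $\mu\le\mu'$, and let $\Theta:L^1(X)\to M_b(X')$ be a nonzero algebra
homomorphism. Then one of the following holds.
\begin{enumerate}
\item[\rm(1)] $\Theta f=\hat f(y_0)\delta_0$ for some $y_0\in\Pi_q$.
\item[\rm(2)] $\mu=\mu'$ and $\widehat{\Theta f}=\hat f\circ L^*$, where $L$ is
a nonzero linear map which takes positive semidefinite matrices of rank one to
positive semidefinite matrices of rank at most one.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Step 1: The dual map.}
For each $y$, the functional $f\mapsto\widehat{\Theta f}(y)$ is multiplicative
and hence continuous. So $\Theta$ is bounded by the closed graph theorem. Let
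$U\ne\emptyset$ be the set of $y$ for which this functional is nonzero. Lemma
\ref{basic}(4) gives a map $\Phi:U\to\Pi_q$ with
$\widehat{\Theta f}=1_U\cdot\hat f\circ\Phi$. In particular,
\begin{equation}\label{cont}
1_U\,e^{-(a|\Phi)}=\widehat{\Theta W_a}\quad
\text{is continuous on $\Pi_{q'}$ for all }a\in\Omega_q.
\end{equation}
So $U$ is open and $\Phi$ is continuous. By Lemma \ref{limit}, applied to
$\Theta W_{I/l}$, the function $1_U$ agrees almost everywhere with a continuous
function. Hence $U$ has full measure.

Fix $c\in\Pi_q$ of rank one, and put $\psi=\sqrt{(c|\Phi)}$ on $U$. The same
argument with $\Theta W_{lc+I/l}$ shows that either $\psi\equiv0$ or
$\{\psi=0\}$ is a null set. In Steps 2 and 3 we assume the latter. Applying
Lemma \ref{limit} to $\Theta(\delta_{r^2c}*W_{I/l})$, we obtain measures $m_r$
with
\[
\|m_r\|\le\|\Theta\|,\qquad \hat m_r=j(r\psi)\ \text{ on }U\qquad(r>0).
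\]
As $U$ is dense, $\hat m_r(y)$ is measurable in $r$ for every $y$. It is
continuous in $y$, and hence jointly measurable.

\smallskip\noindent
\emph{Step 2: Restriction to rays.}
We apply \eqref{ray} on $X'$, average over $r$, and use Fatou's lemma. Thus for
almost every $y\in U\cap\Omega_{q'}$,
\[
\liminf_{R\to\infty}\Av_R\|\chi F_{m_r,y}\|_{\sigma'}<\infty
\qquad\text{for all }\chi\in C_c^\infty(]0,\infty[).
\]
Here it suffices to consider countably many $\chi$, since the norm is
submultiplicative. Let $J$ be the component of $\{t>0:t^2y\in U\}$ containing
$1$, and put $\psi_y(t)=\psi(t^2y)$ on $J$. By Lemma \ref{bh}, $\psi_y$ is
affine on each component of $\{\psi_y>0\}$, and it is constant there unless
$\mu=\mu'$. No such component has both endpoints in $J$. So there are at most
two, and $\psi_y$ is bounded on bounded subsets of $J$.

Taking $c=e_1,\dots,e_q$, we see that $\tr\Phi(t^2y)$ is bounded on bounded
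subsets of $J$. By \eqref{cont}, $J=\,]0,\infty[$ and $0\in U$. For almost
every $y$ the zero set of $\psi_y$ is null. Hence $\{\psi_y>0\}$ has an
unbounded component $]t_0,\infty[$, on which
\[
\psi_y(t)=a(y)t+b(y),\qquad a(y)\ge0.
\]
If $a(y)=0$ or $b(y)=0$, then $t_0=0$.

\smallskip\noindent
\emph{Step 3: Comparison of different rays.}
If $a(y)=0$ for almost every $y$, then $\psi(y)=\psi(0)$ almost everywhere, and
$\psi$ is constant on $U$.

Otherwise $\mu=\mu'$. Apply Proposition \ref{atoms} to $m_1$ at a point $y$
outside the exceptional null sets with $a(y)>0$. By \eqref{brj}, the atoms of
$m_1$ have exactly one phase altogether. An atom of higher rank has two phases
or none. So this phase is $(c'|\cdot)$ with $c'\in\Pi_{q'}$ of rank one. The
same proposition now shows that $a(y)^2=(c'|y)>0$ for almost every $y$.

Moreover, $[F_{m_r,y}]_\alpha$ is even in $\alpha$ for $r=1,\sqrt2$ and almost
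every $y$. By \eqref{brj}, both $b(y)$ and $\sqrt2\,b(y)$ lie in $\pi\b Z$. So
$b(y)=0$ and $\psi(y)=a(y)$. By continuity, $\psi^2=(c'|\cdot)$ on $U$.

\smallskip\noindent
\emph{Step 4: Conclusion.}
For every $c\in\Pi_q$ of rank one, we have shown that $(c|\Phi)$ is either
constant or equal to $(c'|\cdot)$ with $c'\in\Pi_{q'}$ of rank one. These $c$
span $H_q$. So $\Phi(y)=\Phi(0)+L^*y$ with $L$ linear, and $U=\Pi_{q'}$ by
\eqref{cont}. Furthermore, $(\Phi(0)|vv^*)\,L(vv^*)=0$ for all $v\in\b F^q$.
Both factors are polynomials in the real coordinates of $v$, so $L=0$ or
$\Phi(0)=0$. This gives (1) or (2).
\end{proof}

We can now prove the main result.

\begin{theorem}\label{iso}
Let $X$ and $X'$ be any two matrix Bessel hypergroups. Let $\Theta$ be an
algebra isomorphism $L^1(X)\to L^1(X')$ or $M_b(X)\to M_b(X')$. Then $q=q'$,
$\mu=\mu'$, and $\b F=\b F'$ if $q\ge2$. There is a unique linear isomorphism
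$L$ of the cones such that $\Theta m$ is the image measure $L(m)$ for all $m$.
In particular,
\[
Aut\bigl(L^1(X_{q,\mu})\bigr)\cong Aut\bigl(M_b(X_{q,\mu})\bigr)
\cong Aut(X_{q,\mu})
\]
is the group described in Theorem \ref{aut}.
\end{theorem}

\begin{proof}
Replacing $\Theta$ by its inverse if necessary, we may assume $\mu\le\mu'$. The
restriction of $\Theta$ to $L^1(X)$ is injective, so case (2) of Theorem
\ref{lin} holds. In the case of measure algebras, the identity
$\Theta(m*W_I)=\Theta m*\Theta W_I$ extends the formula
$\widehat{\Theta m}=\hat m\circ L^*$ to all $m$.

As $\mu=\mu'$, the same reasoning applies to $\Theta^{-1}$. Fourier transforms
separate points, so the two linear maps are inverse to each other. Hence $L$ is
an isomorphism of cones, and it is unique. In particular the ranks and
dimensions agree. By \eqref{adj}, $\Theta m=L(m)$. Conversely, each linear
automorphism of the cone preserves convolution and null sets, and so induces
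automorphisms of both algebras.
\end{proof}

We finally turn to homomorphisms which need not be bijective. For $\nu\ge2$ put
\[
\beta_\nu=\frac\nu2+\frac{\lfloor\nu^2/4\rfloor}{\nu-1},\qquad\text{so that}
\quad(\beta_2,\beta_3,\beta_4,\beta_5)=(2,\tfrac52,\tfrac{10}3,4).
\]

\begin{theorem}\label{end}
Let $\b F=\b F'$ and $\mu=\mu'$. Every nonzero algebra homomorphism
$\Theta:L^1(X)\to M_b(X')$ has one of the following forms:
\begin{enumerate}
\item[\rm(a)] $\Theta f=\hat f(y_0)\delta_0$ with $y_0\in\Pi_q$;
\item[\rm(b)] $\Theta f=L(f\omega)$ with a standard map $L$;
\item[\rm(c)] $\widehat{\Theta f}(y)=\hat f\bigl((c|y)\,b\bigr)$, where
$c\in\Pi_{q'}$ has rank one and $b\in\Pi_q$ has rank at least two.
\end{enumerate}
All maps in {\rm(a)} and {\rm(b)} occur. All maps in {\rm(c)} occur if
\begin{equation}\label{cond}
2\mu-1>d\beta_\nu\qquad\text{for }2\le\nu\le q.
\end{equation}
This condition holds whenever $\mu>d(q-\frac12)$, and for all admissible $\mu$
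if $q\ge6$.
\end{theorem}

The existence statement requires one more estimate. Let $\mathcal B$ be the
Banach algebra of functions $t\mapsto\int_0^\infty j(rt)\,dm(r)$ on
$[0,\infty[$, with norm $\|m\|$. This norm is invariant under dilations.

\begin{lemma}\label{unif}
If $q\ge2$ and \eqref{cond} holds, then the functions $t\mapsto\Psi(t\lambda)$
form a bounded subset of $\mathcal B$.
\end{lemma}

\begin{proof}
We first sharpen Lemma \ref{energy}(2). For $i<l$ write
$P_{\{i,l\}}=P_{il}^++P_{il}^-$, where $P_{il}^\pm$ is the part acting on the
$\epsilon$ with $\epsilon_i=\pm\epsilon_l$. It has gap $\lambda_i\pm\lambda_l$,
if this number is positive. Define $M(t)$ by deleting from $M$ the matrices
$P_{\{i\}}$ with $t\lambda_i\ge1$ and the matrices $P_{il}^\pm$ with
$t(\lambda_i\pm\lambda_l)\ge1$. By Lemma \ref{energy}(1), replacing $M$ by
$M(t)$ changes any integral of \eqref{log} by $O(1)$.

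We discard the times at which some $t\lambda_i$ lies in $[1,2]$, since they
have bounded measure with respect to $dt/t$. At any other time
$t>1/\lambda_1$, let $\nu$ be the number of $i$ with $t\lambda_i\ge1$. The sets
$S$ disjoint from $\{1,\dots,\nu\}$ contribute nonnegative matrices to $M(t)$.
The other sets have total multiplicity $\nu\sigma-k_2\binom\nu2$, and of their
permutation parts only some $P_{il}^-$ with $i<l\le\nu$ remain. The sum of
these is symmetric with row sums at most $\lfloor\nu^2/4\rfloor$. Hence
\[
M(t)\ge\nu\sigma-k_2\Bigl(\binom\nu2+\lfloor\nu^2/4\rfloor\Bigr).
\]
The right side equals $\sigma$ for $\nu=1$, and exceeds $\sigma$ for $\nu\ge2$
by \eqref{cond}. So, for some $\delta>0$,
\[
|E^\lambda(t)|\le C(1+t\lambda_1)^{-\sigma}(1+t\lambda_2)^{-\delta}.
\]

Let $\lambda^0=(\lambda_1,0,\dots,0)$ and $G=E^\lambda-E^{\lambda^0}$. Then
$G(0)=0$, and $G$ solves \eqref{ode} for $\lambda^0$ with the additional term
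$i(\Lambda-\Lambda^0)E^\lambda$. Duhamel's formula and Lemma \ref{energy}(2)
for $\lambda^0$ give $|G(t)|\le Ct\lambda_2(1+t\lambda_1)^{-\sigma}$. We apply
Lemma \ref{fourier} to $E^\lambda$ and, for $0<\lambda_2\le1$, to the pair
$(G/\lambda_2,E^\lambda)$. This yields
\begin{equation}\label{two}
\begin{aligned}
\|\chi(t)\Psi(t\lambda)\|_\sigma&\le C(1+\lambda_2)^{-\delta},\\
\|\chi(t)(\Psi(t\lambda)-j(t\lambda_1))\|_\sigma&\le C\lambda_2
\qquad(\lambda_2\le1).
\end{aligned}
\end{equation}

Next, $\|g\|_{\mathcal B}\le C\|g\|_\sigma$ for $g$ supported in $[\frac12,2]$;
cf.\ \cite{Ga}. Indeed, let $\chi_1\in C_c^\infty(]0,\infty[)$ equal $1$ on
this interval. By Hankel inversion, $\chi_1(t)e^{ivt}$ is represented by the
measure $h(r)r^{2\sigma}dr$, where $h(r)$ is a constant multiple of
$\int\chi_1(t)e^{ivt}j(rt)t^{2\sigma}dt$. The full asymptotic expansion of $j$
and integration by parts give
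\[
|h(r)|\le C_N(1+r)^{-\sigma}\bigl(1+\bigl|r-|v|\bigr|\bigr)^{-N}
\quad\text{for all }N.
\]
So $\|\chi_1e^{ivt}\|_{\mathcal B}\le C(1+|v|)^\sigma$. Now integrate against
$\mathcal Fg(v)\,dv$.

If $\lambda_2=0$, then $\Psi(t\lambda)=j(t\lambda_1)$ has norm $1$. Otherwise
we may assume $\lambda_2=1$. Choose $\chi$ supported in $[\frac12,2]$ with
$\sum_{l\in\b Z}\chi(2^{-l}t)=1$ for $t>0$, and put
$\chi_0(t)=1-\sum_{l>0}\chi(2^{-l}t)$. Then $\chi_0\in\mathcal B$, and
\[
\Psi(t\lambda)=\chi_0(t)j(t\lambda_1)
+\sum_{l\le0}\chi(2^{-l}t)\bigl(\Psi(t\lambda)-j(t\lambda_1)\bigr)
+\sum_{l>0}\chi(2^{-l}t)\Psi(t\lambda).
\]
By dilation and \eqref{two}, the terms of the two series have norms $O(2^l)$
and $O(2^{-l\delta})$, respectively.
\end{proof}

\begin{proof}[Proof of Theorem \ref{end}]
Let $L$ be as in Theorem \ref{lin}(2). Write $b=L^*I=a^*a$ with $a\in M_{l,q}$
of rank $l$. By positivity, $L(x)=L_0(axa^*)$ with a linear map $L_0$ on $H_l$.
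This map preserves the trace, and so takes rank one projections to rank one
projections. If $l=1$, then $L$ is standard. If $l\ge2$ and $q'=1$, we are in
case (c). So let $l,q'\ge2$.

The rank one projections with range in a fixed plane of $\b F^l$ form a round
sphere $S^d$. If $p$ is the projection onto this plane, then $L_0p$ has rank at
most two. So $L_0$ maps the sphere into another sphere of the same kind, by an
affine map $u\mapsto Au+w$ of $\b R^{d+1}$. From $|Au+w|=1$ for $|u|=1$ we get
$A^tw=0$ and $A^tA=(1-|w|^2)I$. Thus $A=0$ or $A$ is orthogonal. The
Grassmannian of planes is connected, so the same alternative holds for all
planes.

In the first case $L_0(x)=(\tr x)\,c$ with $c$ of rank one, which gives (c). In
the second case $L_0$ is isometric and preserves the orthogonality of rank one
projections. By the spectral theorem it preserves squares. So it is an
injective Jordan homomorphism into $p'H_{q'}p'$, where $p'=L_0I$ is a
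projection of rank $l$. It is onto by dimension. Hence $L$ is standard, and
\eqref{adj} gives (b).

The maps in (a) are homomorphisms, and so are those in (b), by Theorem
\ref{hom}. Now assume \eqref{cond}. Approximate $f\omega$ weakly by finitely
supported measures of norm at most $\|f\|_{L^1}$. Lemma \ref{unif}, together
with Lemma \ref{limit} in rank one, shows that
$\hat f(t^2b)=\int j(rt)\,dm_f(r)$ with a bounded measure $m_f$. By
\eqref{rk1}, the image of $m_f$ under $r\mapsto r^2c$ has the Fourier transform
required in (c).

Finally, $\beta_\nu<\nu-1$ for $\nu\ge6$. So for $q\ge6$, \eqref{cond} follows
from Lemma \ref{basic}(3). If $\mu>d(q-\frac12)$, then
$2\mu-1>2d(q-1)\ge d\beta_\nu$ for $2\le\nu\le q$.
\end{proof}

\begin{remark}
Some restriction is needed for the existence of the maps in (c). For
$\b F=\b R$, $q=3$ and $\mu=3/2$, Weyl's integration formula gives
\[
\Psi(t,t,t)=\int_{O(3)}e^{it\tr u}du=J_0(2t)\cos t+J_1(2t)\sin t
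=\frac{\cos(t-\pi/4)}{\sqrt{\pi t}}+O(t^{-3/2}).
\]
If (c) occurred with $b=I$, then $y\mapsto K(I,(c|y)I)$ would be the Fourier
transform of a measure, by Lemma \ref{limit}. Since $\sigma=1$, this
contradicts the existence of the limits in Proposition \ref{atoms}. On the
other hand, \eqref{exc} shows that all maps in (c) occur in the exceptional
case, where \eqref{cond} fails. We have not determined the exact range for
$2\le q\le5$.

The hypothesis $\mu\le\mu'$ in Theorem \ref{lin} cannot be dropped. For
$q=q'=1$ and $\mu>\mu'$, Sonine's integral gives a homomorphism with
$\widehat{\Theta f}=\hat f$.
\end{remark}

\begin{thebibliography}{BLR}
\bibitem[Ba]{Ba} V.~Bargmann, Note on Wigner's theorem on symmetry operations.
\emph{J. Math. Phys.} 5 (1964), 862--868.
\bibitem[BeH]{BeH} A.~Beurling, H.~Helson, Fourier--Stieltjes transforms with
bounded powers. \emph{Math. Scand.} 1 (1953), 120--126.
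\bibitem[BH]{BH} W.~R.~Bloom, H.~Heyer, \emph{Harmonic Analysis of Probability
Measures on Hypergroups}. De Gruyter, 1995.
\bibitem[BW]{BW} W.~R.~Bloom, M.~E.~Walter, Isomorphisms of hypergroups.
\emph{J. Austral. Math. Soc. Ser. A} 52 (1992), 383--400.
\bibitem[BLR]{BLR} M.~Blum, M.~Luby, R.~Rubinfeld, Self-testing/correcting with
applications to numerical problems. \emph{J. Comput. System Sci.} 47 (1993),
549--595.
\bibitem[FK]{FK} J.~Faraut, A.~Kor\'anyi, \emph{Analysis on Symmetric Cones}.
Oxford University Press, 1994.
\bibitem[Ga]{Ga} M.~Gatesoupe, Caract\'erisation locale de la sous-alg\`ebre
ferm\'ee des fonctions radiales de $\mathcal FL^1(\b R^n)$.
\emph{Ann. Inst. Fourier} 17, no.~1 (1967), 93--107.
\bibitem[H]{H} C.~S.~Herz, Bessel functions of matrix argument.
\emph{Ann. of Math.} 61 (1955), 474--523.
\bibitem[Ja]{Ja} N.~Jacobson, \emph{Structure and Representations of Jordan
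Algebras}. Amer. Math. Soc., 1968.
\bibitem[dJ]{dJ} M.~F.~E.~de Jeu, The Dunkl transform. \emph{Invent. Math.} 113
(1993), 147--162.
\bibitem[La]{La} L.~Langen, Uniform bounds on the Dunkl kernel.
arXiv:2607.02176.
\bibitem[Le]{Le} N.~Leblanc, Les endomorphismes d'alg\`ebre \`a poids.
\emph{Bull. Soc. Math. France} 99 (1971), 387--396.
\bibitem[R]{R} M.~R\"osler, Bessel convolutions on matrix cones.
\emph{Compos. Math.} 143 (2007), 749--779.
\bibitem[RdJ]{RdJ} M.~R\"osler, M.~de Jeu, Asymptotic analysis for the Dunkl
kernel. \emph{J. Approx. Theory} 119 (2002), 110--126.
\bibitem[V]{V} M.~Voit, Bessel convolutions on matrix cones: Algebraic
properties and random walks. \emph{J. Theoret. Probab.} 22 (2009), 741--771.
References are to the version of March 2006, arXiv:math/0603017.
\end{thebibliography}
\end{document}
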